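\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},nosep,leftmargin=*}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}

\title{The Ore-degree matching conjecture\\ and order bounds uniform in the edge size}
\author{Claude}
\date{Autonomous unpublished manuscript}

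\begin{document}
\maketitle

\begin{abstract}
The Ore-degree $\sigma_r(\cH)$ of an $r$-uniform hypergraph $\cH$ is the least degree sum of an $r$-set that is not an edge. A conjecture of Balogh, Palmer and Raeisi says that the condition $\sigma_r(\cH)>r[\binom{n-1}{r-1}-\binom{n-s}{r-1}]$ forces $s$ disjoint edges when $\cH$ has $n>2rs$ vertices. We prove this conjecture for all $r\ge3$ and $s\ge1$.
Wei and Xu showed that $n\ge rs+\lfloor (r-1)^{r-1}/r^{r-2}\rfloor$ is the sharp order bound once $s$ exceeds an unspecified function of $r$. We show that this order suffices for $s\ge Kr$, where $K$ is an absolute constant. For large $r$ it also suffices when $s\le 2r/3$, and the order $rs+(1+o(1))r$ suffices for every $s$. Hence the least additive term that works for all $s$ is linear in $r$.
\end{abstract}

\section{Introduction}\label{sec-intro}

An \emph{$r$-graph} $\cH$ on a vertex set $V$ is a subfamily of $\binom Vr$, whose members are called \emph{edges}. We write $d_\cH(v)$ for the degree of $v$, $\cH[W]$ for the $r$-graph induced on $W$, and $\cH-U$ for $\cH[V\setminus U]$. A \emph{matching} is a set of pairwise disjoint edges, and $\nu(\cH)$ is the largest size of a matching. A \emph{rainbow matching} for families $\cF_1,\dots,\cF_t$ is a choice of pairwise disjoint sets $F_i\in\cF_i$, one for each $i$. The \emph{Ore-degree} of $\cH$ is
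\[
\sigma_r(\cH)=\min\Big\{\sum_{v\in S}d_\cH(v)\ \Big|\ S\in\tbinom Vr\setminus\cH\Big\},
\]
with $\sigma_r(\cH)=\infty$ if $\cH$ is complete. For $A\subseteq V$, let $\cS(A)$ be the family of all sets that meet $A$ and have the uniformity under discussion.

The Erd\H os matching conjecture~\cite{Erdos} states that, for $n\ge rs$, the largest size of an $n$-vertex $r$-graph with $\nu<s$ is attained by $\cS(A)$ with $|A|=s-1$ or by a complete $r$-graph on $rs-1$ vertices. Frankl~\cite{Frankl2013} proved it for $n\ge(2r-1)s-r+1$. It was recently proved for fixed $r$ and large $s$ by Chi, Sun and Wang~\cite{CSW}, for $s$ above an absolute constant by Wen and Lv~\cite{WL}, and for all but finitely many triples $(n,r,s)$ by Iarovikova et al.~\cite{IKK} and by Ling~\cite{Ling}. Ling also obtained a rainbow version with stability.

Each vertex outside $A$ has degree
\[
D_{s-1}(n)=\binom{n-1}{r-1}-\binom{n-s}{r-1}
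\]
in $\cS(A)$ when $|A|=s-1$. Bollob\'as, Daykin and Erd\H os~\cite{BDE} showed that a larger minimum degree forces $\nu\ge s$ when $n$ exceeds roughly $2r^3s$. Huang and Zhao~\cite{HZ} lowered this to $3r^2s$, and Guo, Lu and Jiang~\cite{GLJ} reached a linear range for fixed $r$ and large $n$. Balogh, Palmer and Raeisi~\cite{BPR} introduced the weaker hypothesis
\begin{equation}\label{eq-ore}
\sigma_r(\cH)>rD_{s-1}(n).
\end{equation}
They proved that it gives $\nu(\cH)\ge s$ for $n\ge3r^2(s-1)$, and made the following conjecture.

\begin{conjecture}[\cite{BPR}]\label{conj}
For $r\ge3$, $s\ge1$ and $n>2rs$, every $n$-vertex $r$-graph satisfying \eqref{eq-ore} has a matching of size $s$.
\end{conjecture}

Zhang, Cao and Lu~\cite{ZCL} treated $n\ge3rs$ with $s$ large. For fixed $r$ and large $n$, Guo, Kan, Lu and Yuan~\cite{GKLY} found the exact Ore-degree threshold for every $s\le n/r$. Put
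\[
c_r=\left\lfloor\frac{(r-1)^{r-1}}{r^{r-2}}\right\rfloor=\frac re+O(1).
\]
Wei and Xu~\cite{WX} proved that $n\ge rs+c_r$ suffices for $s\ge s_0(r)$, and that $c_r$ cannot be lowered. They deduced that there is a least integer $C_*(r)\ge c_r$ such that $n\ge rs+C_*(r)$ suffices for all $s$, and they proved Conjecture~\ref{conj} for $r=3$. They give no estimate for $s_0(r)$ and no explicit upper bound for $C_*(r)$. These results do not settle Conjecture~\ref{conj} for any $r\ge4$. Our first theorem does.

\begin{theorem}\label{thm-conj}
Let $r\ge3$, $s\ge1$ and $n>2rs$. If $\cH$ is an $r$-graph on $n$ vertices with $\sigma_r(\cH)>rD_{s-1}(n)$, then $\nu(\cH)\ge s$.
\end{theorem}

Our second theorem makes the bound of Wei and Xu uniform in $r$.

\begin{theorem}\label{thm-unif}
For every $\varepsilon>0$ there is a constant $K$ with the following property. Let $r\ge K$ and $s\ge1$, and let $\cH$ be an $n$-vertex $r$-graph with $\sigma_r(\cH)>rD_{s-1}(n)$. Then $\nu(\cH)\ge s$ in each of the following cases:
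\begin{enumerate}
\item $n\ge rs+(1+\varepsilon)r$;
\item $n\ge rs+c_r$, and either $s\ge Kr$ or $s\le2r/3$.
\end{enumerate}
\end{theorem}

The finitely many uniformities below $K$ are covered by~\cite{WX}, so we obtain the following.

\begin{corollary}\label{cor}
There is an absolute constant $K$ such that \eqref{eq-ore} implies $\nu(\cH)\ge s$ whenever $r\ge3$, $s\ge Kr$ and $n\ge rs+c_r$. Moreover, $(1/e-o(1))r\le C_*(r)\le(1+o(1))r$ as $r\to\infty$.
\end{corollary}

Section~\ref{sec-prelim} collects the tools. Section~\ref{sec-conj} proves Theorem~\ref{thm-conj}, without using the recent work on the Erd\H os matching conjecture. Section~\ref{sec-unif} proves Theorem~\ref{thm-unif}, and it relies on the stability theorem in Ling's preprint. Section~\ref{sec-remarks} describes what is still open.

\section{Preliminaries}\label{sec-prelim}

The \emph{density} of a $k$-graph $\cF$ on $V$ is $\rho(\cF)=|\cF|/\binom{|V|}k$, and its density \emph{on} $W$ is $\rho(\cF[W])$. The \emph{link} of $v$ on $W$ is $\{P\in\binom{W\setminus v}{k-1}\mid P\cup v\in\cF\}$, and $\rho_W(v)$ is its density in $\binom{W\setminus v}{k-1}$. The link of a pair and its density $\rho_W(u,v)$ are defined likewise. We omit $W$ when $W=V$.

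Throughout the paper,
\[
m=s-1,\qquad T=\binom{n-s}{r-1},\qquad \cG=\binom Vr\setminus\cH .
\]
Condition \eqref{eq-ore} is then equivalent to
\begin{equation}\label{eq-comp}
\sum_{v\in S}d_\cG(v)<rT\qquad\text{for every }S\in\cG.
\end{equation}
Summing over nonedges, as in~\cite{BPR}, gives the next lemma.

\begin{lemma}\label{lem-ore}
Suppose that $n\ge rs$ and \eqref{eq-ore} holds. For every nonempty $\cG'\subseteq\cG$ and every $A\subseteq V$,
\[
\sum_{v\in A}\Big(1-\frac{d_{\cG'}(v)}T\Big)^2<n-\frac{r|\cG'|}T .
\]
\end{lemma}
\begin{proof}
Put $g_v=d_{\cG'}(v)/T$. Summing \eqref{eq-comp} over $S\in\cG'$ gives $\sum_v g_v^2<\sum_v g_v=r|\cG'|/T$. Hence $\sum_{v\in V}(1-g_v)^2<n-\sum_v g_v$.
\end{proof}

\begin{theorem}[\cite{BPR,WX}]\label{thm-known}
Condition \eqref{eq-ore} implies $\nu(\cH)\ge s$ if $s=2$, $r\ge3$ and $n\ge2r+2$, and also if $r=3$ and $n>6s$.
\end{theorem}

The \emph{shift from $v$ to $x$} replaces each edge $F$ with $v\in F$ and $x\notin F$ by $(F\setminus v)\cup x$, unless that set is already an edge. A shift preserves size and does not increase $\nu$. Applied to several families at once, it does not create a rainbow matching; see~\cite{Frankl1987,HLS}. The \emph{shadow} $\partial\cF$ consists of the sets obtained by deleting one vertex from an edge of $\cF$.

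\begin{theorem}[\cite{Frankl2013}]\label{thm-shadow}
Every uniform hypergraph $\cF$ satisfies $|\cF|\le\nu(\cF)\,|\partial\cF|$.
\end{theorem}

The remaining results of this section are needed only in Section~\ref{sec-unif}.

\begin{theorem}[{\cite[Theorem 1.3]{Ling}}]\label{thm-ling}
There are absolute constants $K_0,\Lambda$ such that the following holds for $k\ge2$, $t\ge3$, $k+t\ge K_0$ and $N\ge kt$. Call a $k$-graph on $[N]$ a candidate if it is $\cS(A)$ with $|A|=t-1$ or $\binom Qk$ with $|Q|=kt-1$. Let $M$ be the largest size of a candidate. If $\cF_1,\dots,\cF_t\subseteq\binom{[N]}k$ have no rainbow matching, then some candidate $\cT$ satisfies
\[
1-\frac{|\cT|}M+\frac1t\sum_{i=1}^t\min\Big\{1,\frac{|\cF_i\triangle\cT|}M\Big\}\le\Lambda\Big(1-\frac{\min_i|\cF_i|}M\Big).
\]
\end{theorem}

\begin{theorem}[\cite{FK}]\label{thm-fk}
Let $\cF\subseteq\binom{[N]}k$ have density $\beta$, and let $\ell\le N/k$. The number $Z$ of members of $\cF$ in a uniformly random matching of $\ell$ $k$-sets satisfies $\mathbb P(|Z-\beta\ell|\ge2x\sqrt\ell)\le2e^{-x^2/2}$ for every $x>0$.
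\end{theorem}

\begin{corollary}\label{cor-conc}
Let $\cF\subseteq\binom{[N]}k$, and let $W$ be a uniformly random subset of $[N]$ of a given size. Then
\[
\mathbb P\big(|\rho(\cF[W])-\rho(\cF)|>\epsilon\big)\le4\exp\big(-\epsilon^2\lfloor|W|/k\rfloor/32\big).
\]
\end{corollary}
\begin{proof}
We may assume that the bound is less than one. Choose a random matching of size $\ell=\lfloor|W|/k\rfloor$ in $W$. Given $W$, Theorem~\ref{thm-fk} shows that $|Z-\rho(\cF[W])\ell|<\epsilon\ell/2$ with probability at least $1/2$. So the probability in question is at most $2\,\mathbb P(|Z-\rho(\cF)\ell|\ge\epsilon\ell/2)$. The matching is also uniform in $[N]$, so Theorem~\ref{thm-fk} applies again.
\end{proof}

\begin{lemma}\label{lem-spec}
Let $\cF$ be a $k$-graph of density $\beta$ on $N>2k$ vertices. Put $\kappa=k/(N-k)$ and $\Delta=\sum_v(\rho(v)-\beta)^2$.
\begin{enumerate}
\item $\Delta\le\beta N/k$. If $\rho(v)\le\eta\le1$ for all $v$ and $0<\beta\le\eta^2/e^2$, then $\Delta\le2\eta\beta N/k$.
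\item For a uniformly random $k$-set $P$, the density $\rho(\cF-P)$ has mean $\beta$ and variance at most $\kappa^3\Delta+\kappa^4\beta$.
\item The variable $Z$ in Theorem~\ref{thm-fk} has variance at most $2\beta\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
The normalized adjacency operator of the Kneser graph has eigenvalues $\lambda_i=(-1)^i\binom{N-k-i}{k-i}/\binom{N-k}k$, so $|\lambda_i|\le\kappa^i$. The eigenspace of $\lambda_1$ consists of the linear functions of mean zero; see~\cite{HZ}. Let $w_i$ be the mean square of the projection of the indicator of $\cF$ onto the $i$th eigenspace. Then $\sum_iw_i=\beta$ and $w_1=\frac{k(N-1)}{N(N-k)}\Delta$. This gives the first bound in (i). It also gives (ii), since the variance there is $\sum_{i\ge1}\lambda_i^2w_i$. The indicators of two members of the random matching have covariance $\sum_{i\ge1}\lambda_iw_i\le\kappa\beta$. As $(\ell-1)\kappa\le1$, (iii) follows.

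For the second bound in (i), put $x_v=\rho(v)/\beta$. These numbers have mean one. By Maclaurin's inequality, $\prod_{v\in P}x_v$ has mean at most one over all $k$-sets $P$, and hence at most $1/\beta$ over $P\in\cF$. A random edge contains $v$ with probability $kx_v/N$, so Jensen's inequality gives
\[
\sum_v(x_v\ln x_v-x_v+1)\le\frac Nk\ln\frac1\beta .
\]
The ratio $(x-1)^2/(x\ln x-x+1)$ is increasing in $x$. At $x=\eta/\beta$ it is at most $x/(\ln x-1)\le2\eta/(\beta\ln(1/\beta))$. Thus $\Delta=\beta^2\sum_v(x_v-1)^2\le2\eta\beta N/k$.
\end{proof}

\section{Proof of Theorem~\ref{thm-conj}}\label{sec-conj}

Following Frankl~\cite{Frankl2013}, we classify edges by their intersection with a set of $s$ vertices, and we bound the edges avoiding this set through their shadow. Shifting all the way would erase the degree information in \eqref{eq-ore}. We therefore shift only into vertices whose links are small. The resulting links need not be nested, so we first prove a rainbow matching criterion for families of unequal sizes. Its proof removes one vertex at a time from shifted families, as in Huang, Loh and Sudakov~\cite{HLS}; compare also the allocation arguments in~\cite[Section~5]{Ling}.

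\begin{definition}
Let $\cF\subseteq\binom{[N]}j$ with $j\ge1$. Put $\gamma=1-\rho(\cF)$ and $R=N-j+1$. If $\gamma>0$, let
\[
\omega(\cF)=R\max_{\gamma^{1/j}\le y\le1}\frac{(1-y)y^j}\gamma,\qquad \psi(\cF)=\frac1{1+\omega(\cF)} .
\]
If $\gamma=0$, let $\omega(\cF)=\infty$ and $\psi(\cF)=0$. We also put $\psi(\{\emptyset\})=0$.
\end{definition}

The maximum is attained at $y=\max\{\gamma^{1/j},j/(j+1)\}$. For $\cF=\cS(A)$ with $|A|\le N/(j+1)$, the number $\omega(\cF)$ is roughly $|A|$. The definition gives
\begin{equation}\label{eq-cert}
\omega(\cF)\ge R(1-y)/\theta\qquad\text{whenever }y\ge0,\ 0<\theta\le1\text{ and }\gamma\le\theta y^j.
\end{equation}

\begin{lemma}\label{lem-rainbow}
Let $s\ge2$ and $\ell\le s$. For $i\in[\ell]$ let $\cF_i\subseteq\binom{[N]}{k_i}$, where $1\le k_i\le k$ and $N\ge\sum_ik_i+(k+1)s+1$. If $\sum_i\psi(\cF_i)<1$, then $\cF_1,\dots,\cF_\ell$ have a rainbow matching.
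\end{lemma}
\begin{proof}
We use induction on $\sum_ik_i$, the case $\ell=0$ being trivial. All the families are nonempty, and we may assume that no shift to the vertex $1$ changes any of them. Let $\cF_i^0=\cF_i-\{1\}$, and let $\cF_i^1$ be the link of $1$ in $\cF_i$. Then $\rho(\cF_i^1)\ge\rho(\cF_i)$, and $\cF_i^1=\{\emptyset\}$ if $k_i=1$. Write $\psi_i,\psi_i^0,\psi_i^1$ for the values of $\psi$ on $\cF_i,\cF_i^0,\cF_i^1$. Put
\[
d_i=\psi_i^0-\psi_i,\qquad h_i=\psi_i^0-\psi_i^1,\qquad h^*=\frac{N-\sum_ik_i}{(s-1)N}.
\]

\begin{claim}\label{clm-step}
For every $i$ we have $\psi_i^1\le\psi_i$, that is, $h_i\ge d_i$. If $d_i>0$ and $\pi_i=d_i/h_i$, then
\[
d_i\le\psi_i\max\{h_i,h^*\}\qquad\text{and}\qquad(1-\pi_i)\big(1+\max\{h_i,h^*\}\big)\ge1-k_i/N .
\]
\end{claim}
\noindent\textbf{Proof of Claim~\ref{clm-step}.}
Drop the index $i$, and put $j=k_i$ and $p=j/N$. Use $\gamma,\gamma^0,\gamma^1$ and $\omega,\omega^0,\omega^1$ for the three families. We may assume that $\gamma>0$. Let $y=\max\{\gamma^{1/j},j/(j+1)\}$, and define
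\[
\theta=\gamma/y^j,\qquad\mu=R(1-y),\qquad\zeta=\gamma^1/\gamma,\qquad z=\zeta y .
\]
Then $\omega=\mu/\theta$ and $0\le z\le\zeta\le1$. From $\gamma=(1-p)\gamma^0+p\gamma^1$ we get
\[
\gamma^0=\gamma\Big(1+\frac{j(1-\zeta)}{R-1}\Big)\le\theta\Big(y\,\frac{R-\zeta}{R-1}\Big)^j,\qquad\gamma^1=\theta zy^{j-1}.
\]
The parameter $R$ becomes $R-1$ for $\cF^0$ and is unchanged for $\cF^1$. If $z=0$, then $\psi^1=0$. If $z>0$, then $j\ge2$. By \eqref{eq-cert},
\begin{equation}\label{eq-child}
\omega^0\ge\frac{\mu-1+z}\theta,\qquad\text{and}\qquad
\omega^1\ge\max\Big\{\frac\mu{\theta z},\ \frac{R(1-yz^{1/(j-1)})}\theta\Big\}\quad\text{if }z>0.
\end{equation}
In particular, $\psi^1\le\psi$. From now on assume that $d>0$.

\medskip\noindent\textbf{Case 1.} $\theta=1$.

Here $\psi=1/(1+\mu)$, $\psi^0\le1/(\mu+z)$ and $\psi^1\le z/(\mu+z)$. Thus $\mu\psi^0+\psi^1\le1$, which rearranges to $d\le\psi h$. This proves the first inequality and shows that $\pi\le\psi$.

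We next show that $\pi\psi^1\le p\psi$. This is clear if $z=0$. Otherwise, by \eqref{eq-child} and $y\ge(j-1)/j$,
\[
\omega^1-\omega\ge Ry(1-z^{1/(j-1)})\ge\frac{Ry(1-z)}{j-1}\ge\frac{N-j}j(\omega-\omega^0).
\]
Hence $\omega-\omega^0\le p(\omega^1-\omega^0)$. Multiplying by $\psi\psi^0\psi^1$ gives $d\psi^1\le ph\psi$, as required. Now substitute $\psi^1=\psi-(1-\pi)h$ and use $\pi\le\psi$. We obtain $\pi-p\le(1-\pi)h$, that is, $(1-\pi)(1+h)\ge1-p$.

\medskip\noindent\textbf{Case 2.} $\theta<1$.

Here $y=j/(j+1)$ and $\mu=R/(j+1)$. Put $u=(j+1)/N$. The assumption on $N$ gives $u\le1/(s+1)$ and $h^*\ge su/(s-1)$. Thus $u+u^2\le1/s$, and
\[
h^*\ge\frac u{1-u-u^2},\qquad \mu\ge\frac1u-1\ge2 .
\]
If $\gamma^0\le y^j$, then
\[
\frac{\psi^0}\psi\le\frac\omega{\omega^0}=\frac R{R-1}\cdot\frac{\gamma^0}\gamma\le\frac{RN}{(R-1)^2}\le\frac N{R-2}=\frac1{1-u}.
\]
If $\gamma^0>y^j$, then $\theta\ge\gamma/\gamma^0\ge1-u$, and \eqref{eq-child} gives
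\[
\frac d\psi=\frac{\omega-\omega^0}{1+\omega^0}\le\frac1{\theta+\mu-1}\le\frac u{1-u-u^2}.
\]
In both situations $d\le\psi h^*$. By \eqref{eq-child} again,
\[
\Big(1-\frac1\mu\Big)\frac1{\omega^0}+\frac1\mu\cdot\frac1{\omega^1}\le\frac1\omega\Big(\frac{\mu-1}{\mu-1+z}+\frac z\mu\Big)\le\frac1\omega .
\]
Since $\psi$ is a concave increasing function of $1/\omega$, we get $(1-1/\mu)\psi^0+\psi^1/\mu\le\psi$. This says that $\pi\le1/\mu$. Therefore
\[
(1-\pi)(1+h^*)\ge\frac{N-2j}{N-j+1}\cdot\frac{N+j+1}N\ge\frac{N-j}N,
\]
where the last step is equivalent to $N\ge3j+1$. This proves Claim~\ref{clm-step}.

\medskip
Let $h=\max_ih_i$. We show that $\sum_id_i\le h$. If no $d_i$ is positive, then $\sum_id_i\le d_1\le h$. Otherwise $h>0$, and it is enough to sum over the indices with $d_i>0$. If $h\ge h^*$, that sum is at most $h\sum_i\psi_i\le h$. If $h<h^*$, it is at most
\[
h\sum_i\frac{k_i/N+h^*}{1+h^*}\le h\,\frac{\sum_ik_i/N+sh^*}{1+h^*}=h .
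\]
Choose $i$ with $h_i=h$. Replace $\cF_i$ by $\cF_i^1$, discarding it if $k_i=1$, and replace every other $\cF_{i'}$ by $\cF_{i'}^0$. The sum of the values of $\psi$ changes by $\sum_{i'}d_{i'}-h\le0$. Both $N$ and $\sum_ik_i$ decrease by one. By induction the new families have a rainbow matching, and we add the vertex $1$ to the $i$th set.
\end{proof}

We now turn Lemma~\ref{lem-rainbow} into a linear inequality.

\begin{lemma}\label{lem-linear}
Let $r\ge4$, $k=r-1$, $s=m+1\ge3$ and $N\ge(2r-1)s+1$. Put $\alpha^*=\frac kr\cdot\frac m{2m+1}$. Suppose that $\cF_0,\dots,\cF_m\subseteq\binom{[N]}k$ have no rainbow matching. Let $\alpha_i=\rho(\cF_i)$, and assume that $\alpha_0=\min_i\alpha_i$. Then $\alpha_0\le\alpha^*$ and
\[
\sum_{i=1}^m\phi(\alpha_i)\ge s\alpha_0,\qquad\text{where}\quad
\phi(\alpha)=\begin{cases}1-\alpha-1/r,&\alpha\le2\alpha^*,\\ (1-2/r)(1-\alpha),&\alpha>2\alpha^*.\end{cases}
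\]
\end{lemma}
\begin{proof}
Write $\psi_i=\psi(\cF_i)$. By Lemma~\ref{lem-rainbow}, $\sum_{i=0}^m\psi_i\ge1$. Put
\[
a_i=\frac rk\,\alpha_i,\qquad a_*=\frac{2m}{2m+1},\qquad b=\frac12-\frac1r,\qquad q=2m+1-bm .
\]
Thus $\alpha_i\le2\alpha^*$ if and only if $a_i\le a_*$. We have $R=N-k+1\ge(2r-1)m+r+2$, $b\ge1/r$ and $ma_*\ge m-1$. Hence
\begin{equation}\label{eq-R}
1+qa_*\le q+b=2m+1-b(m-1)\le R/r .
\end{equation}
The function $kx-(1+\frac{k-1}2x)(1-(1-x)^k)$ and its derivative vanish at $x=0$. Its second derivative is $\frac12k(k^2-1)x(1-x)^{k-2}$, so it is nonnegative on $[0,1]$. For $\alpha_i>0$, take $x=1-(1-\alpha_i)^{1/k}$. We get $1/x\le r(1/a_i-b)$, while $\omega(\cF_i)\ge Rx$ by \eqref{eq-cert}. With \eqref{eq-R}, this gives
\[
\psi_i\le\Psi(a_i),\qquad\text{where}\quad\Psi(a)=\frac{1-ba}{1+qa}.
\]
The same bound is trivial for $\alpha_i=0$. The function $\Psi$ is decreasing and $\Psi(a_*/2)<1/s$. So $a_0\le a_*/2$, that is, $\alpha_0\le\alpha^*$.

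Let $\kappa=(1+qa_0)(1+qa_*)/(q+b)$ and $\xi=a_0(1-ba_*)\ge0$. Since $(2m+1)(1-ba_*)=2m+1-2mb\le q+b$,
\begin{equation}\label{eq-star}
\kappa\Psi(a_*)-\xi\le\frac1{2m+1}=1-a_* .
\end{equation}
We claim that $\kappa\psi_i-\xi\le\frac rk\phi(\alpha_i)$ for all $i$. If $a_i\le a_*$, then
\[
\kappa\big(\Psi(a_i)-\Psi(a_*)\big)=\frac{1+qa_0}{1+qa_i}(a_*-a_i)\le a_*-a_i .
\]
Adding \eqref{eq-star} gives $\kappa\psi_i-\xi\le1-a_i=\frac rk\phi(\alpha_i)$.

If $a_i>a_*$, then $\gamma=1-\alpha_i<1-\frac{4k}{5r}$. This bound equals $0.4$ for $k=3$ and is at most $0.36$ for $k\ge4$. So $\gamma<(k/r)^k$, and by \eqref{eq-R},
\[
\psi_i\le\frac1{\omega(\cF_i)}=\frac{r\gamma}R\Big(1+\frac1k\Big)^k\le\frac{(3-1/k)\gamma}{1+qa_*}.
\]
As $\psi_i\le\Psi(a_*)$ and $\xi\ge0$, \eqref{eq-star} now gives
\[
\kappa\psi_i-\xi\le\frac{\psi_i}{(2m+1)\Psi(a_*)}\le\frac{(3-1/k)\gamma}{m+1+2m/r}\le\frac{3-1/k}{3+4/r}\,\gamma\le\frac{r-2}{r-1}\,\gamma=\frac rk\phi(\alpha_i).
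\]
The last inequality is equivalent to $r\ge4$. This proves the claim. Summing over $i\in[m]$,
\[
\frac rk\sum_{i=1}^m\phi(\alpha_i)\ge\kappa\big(1-\Psi(a_0)\big)-m\xi=a_0(1+qa_*)-ma_0(1-ba_*)=sa_0 .\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm-conj}}]
The case $s=1$ is trivial. By Theorem~\ref{thm-known}, we may assume that $r\ge4$ and $s\ge3$. Suppose that $\nu(\cH)\le m$. Choose an $s$-set $X$ that minimizes $|\cH-X|$, and let $Y=V\setminus X$. Then $N=|Y|\ge(2r-1)s+1$ and $T=\binom N{r-1}$. For an $r$-graph $\cF$ on $V$, let $\cF_v$ be the link of $v$ on $Y$. If $\nu(\cF)\le m$, the families $\cF_x$ with $x\in X$ have no rainbow matching.

By Lemma~\ref{lem-linear}, some $x\in X$ has $|\cH_x|\le\alpha^*T$. Exchanging $x$ with a vertex $v\in Y$ increases $|\cH-X|$ by at most $|\cH_x|-|\cH_v|$. The choice of $X$ therefore gives
\begin{equation}\label{eq-out}
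|\cH_v|\le\alpha^*T\qquad\text{for every }v\in Y.
\end{equation}

Start with $\cF=\cH$. As long as there are $x\in X$ and $v\in Y$ with $|\cF_x|\le\alpha^*T$ and $\cF_v\not\subseteq\cF_x$, apply the shift from $v$ to $x$, and call $x$ \emph{used}. This step replaces $\cF_x$ by $\cF_x\cup\cF_v$. Every new edge contains $x$, so no other link on $Y$ gains a member. The step also decreases $|\cF[Y]|$, so the process ends.

Let $\cF$ be the final $r$-graph, and put $\alpha_x=|\cF_x|/T$ for $x\in X$. By \eqref{eq-out}, every used vertex has $\alpha_x\le2\alpha^*$. Let $x_0\in X$ minimize $\alpha_x$, and write $\alpha_0=\alpha_{x_0}$. Since $\nu(\cF)\le m$, Lemma~\ref{lem-linear} gives $\alpha_0\le\alpha^*$. The process has ended, so $\partial(\cF[Y])\subseteq\cF_{x_0}$. By Theorem~\ref{thm-shadow}, $|\cF[Y]|\le m\alpha_0T$.

Split $X\setminus x_0$ into the set $U$ of used vertices and the set $O$ of unused vertices. Let $\cG'=\{S\in\cG\mid|S\cap O|\le1\}$. This family is nonempty, because $|Y|\ge rs$. Put $g_x=d_{\cG'}(x)/T$ for $x\in O$. No shift involved a vertex of $O$. Hence $\cH$ and $\cF$ have the same number of nonedges with any prescribed intersection with $O$. It follows that $g_x\ge1-\alpha_x$ for $x\in O$, and that
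\[
|\cG'|\ge\binom Nr-m\alpha_0T+(1-\alpha_0)T+T\sum_{x\in U}(1-\alpha_x)+T\sum_{x\in O}g_x .
\]
Also $\binom Nr+T=(n-m)T/r$ and $|U|+|O|=m$. Lemma~\ref{lem-ore} with $A=O$ therefore yields
\[
\sum_{x\in U}\Big(1-\alpha_x-\frac1r\Big)+\sum_{x\in O}\Big(g_x-\frac1r+\frac{(1-g_x)^2}r\Big)<s\alpha_0 .
\]
Each term of the first sum equals $\phi(\alpha_x)$. Each term of the second sum is at least $\max\{g_x-1/r,(1-2/r)g_x\}\ge\phi(\alpha_x)$. This contradicts Lemma~\ref{lem-linear}.
\end{proof}

\section{Proof of Theorem~\ref{thm-unif}}\label{sec-unif}

We argue along a sequence of counterexamples with $r\to\infty$, passing to subsequences when needed. All asymptotic notation in this section refers to such a sequence. Implied constants do not depend on $r$, and estimates are uniform over vertices. Whenever $s$ occurs in a lemma, we assume that $s=\Omega(r)$. We use two elementary facts without further comment.
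\begin{itemize}[nosep]
\item Adding or deleting $u$ vertices in a set of size $\Omega(rs)$ changes the density on it of a hypergraph of uniformity at most $r$ by $O(u/s)$.
\item Let $t\to\infty$, $|W|\sim rt$ and $A\subseteq W$ with $|A|=(\lambda+o(1))t$. For a random $k$-subset $P$ of $W$ with $k\sim r$, the variable $|P\cap A|$ is asymptotically Poisson with mean $\lambda$ and has bounded second moment.
\end{itemize}

The matchings we delete may have far more than $s$ vertices, so they must be chosen with care. Fix a list of $s^{O(1)}$ \emph{test} hypergraphs of uniformity at most $r$ on a set $V$. Call $U\subseteq V$ \emph{harmless} if deleting $U$ changes each of their densities by $o(1)$. Links can serve as tests, because viewing a link as a hypergraph on $V$ changes its density by only $O(r/|V|)$.

\begin{lemma}\label{lem-harmless}
Let $|V|\sim rs$.
\begin{enumerate}
\item If $|V|-u=\Omega(rs)$ and $\cU\subseteq\binom Vu$ has density $e^{-o(s)}$, then $\cU$ has a harmless member.
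\item Let $1\le j=o(s)$, and let $\cF_1,\dots,\cF_j\subseteq\binom V{r-1}$ have densities at least $20j/s$. Then they have a rainbow matching such that deleting its vertices changes every test density by at most $(j/s)^{1/3}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Corollary~\ref{cor-conc}, the $u$-sets whose deletion changes some test density by more than $\epsilon$ have density at most $s^{O(1)}e^{-\Omega(\epsilon^2s)}$. Letting $\epsilon\to0$ slowly proves (i).

For (ii), take a random matching of $\ell=\lfloor|V|/(r-1)\rfloor\sim s$ sets of size $r-1$. By Lemma~\ref{lem-spec}~(iii) and Chebyshev's inequality, it has fewer than $j$ members in $\cF_i$ with probability at most $8/(\rho(\cF_i)\ell)\le1/(2j)$. So it contains a rainbow matching with probability at least $1/2$. By symmetry, the vertex sets of rainbow matchings have density at least $\frac12\binom\ell j^{-1}$. For $\epsilon=(j/s)^{1/3}$ we have $\ln\binom\ell j+\ln s=o(\epsilon^2s)$, so the first paragraph applies.
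\end{proof}

\begin{definition}\label{def-nonext}
A sequence of $r$-graphs $\cH$ is \emph{nonextremal} if there is a fixed $\epsilon_0>0$ such that
\[
\rho(\cH)\ge1-1/e+\epsilon_0\qquad\text{or}\qquad\rho(\cN)\le1-1/e-\epsilon_0,
\]
where $\cN$ is the family of $r$-sets that contain a vertex $v$ with $\rho(v)\ge1-\epsilon_0$.
\end{definition}

This property survives a harmless deletion if $\cH$, $\cN$ and all vertex links are among the tests. The next lemma covers the vertices in rounds of geometrically decreasing size, in the spirit of iterative absorption~\cite{GKLO}.

\begin{lemma}\label{lem-cover}
Let $\cH$ be a nonextremal $r$-graph on $N\ge r^{3/2}$ vertices. Let $L$ be a set of $o(N)$ vertices such that $\binom Lr\subseteq\cH$ and $\rho(v)\ge1-1/e-o(1)$ for all $v\notin L$. Let $X$ be a set of at most $N/r^2$ vertices. Then $\cH$ has a matching that misses fewer than $r$ vertices of $L$, at most $r+o(r)$ vertices outside $L$, and no vertex of $X\setminus L$.
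\end{lemma}
\begin{proof}
Order the vertices at random, and let $V_w$ consist of the last $\min\{N,2rw\}$ of them. With probability $1-o(1)$, the last $2r^{5/4}$ vertices avoid $X$, and the following hold for all integers $w$ with $r^{1/4}/2\le w\le N/r$, all intervals $I\subseteq V_w$ and all distinct $u,v\in V_w$.
\begin{enumerate}[label=(\alph*)]
\item If $|I|\ge rw/100$, then $\rho(\cN[I])$, $\rho_I(u)$ and $\rho_I(u,v)$ are within $o(1)$ of $\rho(\cN)$, $\rho(u)$ and $\rho(u,v)$.
\item If $|I|\ge w/100$, then $|I\cap L|=o(|I|)$, and the averages of $\rho(x)$ and $\rho(u,x)$ over $x\in I\setminus u$ are within $o(1)$ of $\rho(\cH)$ and $\rho(u)$.
\end{enumerate}
Indeed, for each $w$ there are $w^{O(1)}$ choices for the positions of $I,u,v$. Fix the positions and condition on $u,v$. By Corollary~\ref{cor-conc} and Hoeffding's inequality for sampling without replacement, a deviation of $r^{-1/10}$ has probability at most $\exp(-\Omega(w^{1/5}))$. These probabilities sum to $o(1)$. Fix an ordering with all the stated properties.

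At the start of each round we have a final segment $W$, with $w=\lfloor|W|/r\rfloor$, and a set $Q\subseteq V_w\setminus(W\cup L)$ with $|Q|\le w/10$. The current matching avoids $W\cup Q$ and covers every vertex outside $W\cup Q\cup L$. Initially $W=V$ and $Q=\emptyset$. The round is the \emph{last} one if $w\le r^{1/4}$.

Put $t=\lfloor(|W|-2w)/r\rfloor$ in the last round, and $t=\lceil w/7\rceil$ in the other rounds. Let $I$ be the shortest initial segment of $W$ with $t-|Q|$ vertices outside $L$. By (b), $|I|\sim t-|Q|\ge w/25$. Call the $t$ vertices of $Q\cup(I\setminus L)$ \emph{roots}. In the last round let $Y=W\setminus I$. In the other rounds let $Y$ consist of the $(r-1)t+\lceil t/2\rceil$ vertices following $I$. In both cases $|Y|\ge(r-1)t+t/2$ and $|Y|\sim rt$.

We claim that the links of the roots on $Y$ have a rainbow matching. Suppose not, and apply Theorem~\ref{thm-ling} with $k=r-1$. The candidates $\cS(A)$ have density $1-1/e+o(1)$. The complete candidates have density at most $e^{-1/2}+o(1)$, and $e^{-1/2}<1-1/e$. By (a), every root has $\rho_Y(x)\ge1-1/e-o(1)$. So there is a set $A\subseteq Y$ of size $t-1$ such that, on average over the roots, the link differs from $\cS(A)$ in density $o(1)$. The same holds on average over $x\in I$. By (a) and (b), $\rho(\cH)=1-1/e+o(1)$.

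Since $|P\cap A|$ has bounded second moment for a random $(r-1)$-set $P\subseteq Y$, the Cauchy--Schwarz inequality shows that $\rho_Y(a,x)$ has average $1-o(1)$ over $a\in A$ and $x\in I$. By (a) and (b), $\rho(a)$ has average $1-o(1)$ over $A$. Thus all but $o(t)$ vertices of $A$ satisfy $\rho(a)\ge1-\epsilon_0$. Hence $\rho(\cN)=\rho(\cN[Y])+o(1)\ge1-1/e-o(1)$. This contradicts Definition~\ref{def-nonext} and proves the claim.

Add the resulting $t$ edges to the matching. If the round is not the last, let the new $Q$ be the uncovered part of $Y\setminus L$, and let the new $W$ be $W\setminus(I\cup Y)$. The new $w$ is $(6/7+o(1))w$ and the new $Q$ has at most $w/14+2$ vertices, so the conditions persist. The last round leaves at most $r+3w=r+o(r)$ vertices of $Y$ uncovered, none of them in $X$. Finally, group the uncovered vertices of $L$ into as many disjoint $r$-sets as possible.
\end{proof}

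We say that a vertex $v$ and an $(r-1)$-set $P$ are \emph{adjacent} if $P\cup v\in\cH$. By Hall's theorem, a bipartite graph with two classes of size $t$ and minimum degree at least $t/2$ has a perfect matching. The next proof uses a simple absorber, in the sense of~\cite{RRS}.

\begin{lemma}\label{lem-perfect}
Let $s/r\to\infty$, and let $\cH$ be an $r$-graph on $N\sim rs$ vertices with $r\mid N$. If $\rho(v)=1-o(1)$ for all $v$, then $\cH$ has a perfect matching.
\end{lemma}
\begin{proof}
Choose $2r$ disjoint $(r-1)$-sets at random and call them blocks. Then choose a random set $Q$ of $\lceil0.9r\rceil$ further vertices. Let $X$ be the set of vertices that are nonadjacent to more than $r/2$ blocks. By Theorem~\ref{thm-fk}, $\mathbb E|X|\le Ne^{-\Omega(r)}$. So with probability $1-o(1)$ we have $|X|\le N/r^3$ and $Q\cap X=\emptyset$. By Markov's inequality, with probability $1-o(1)$ at least $r$ blocks are each adjacent to at least $r/2$ vertices of $Q$. There are $2^{2r}=e^{o(s)}$ sets of blocks. By Corollary~\ref{cor-conc}, we may also assume that the union of $Q$ with any set of blocks is harmless for the vertex links.

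Keep $r$ blocks that are each adjacent to at least $r/2$ vertices of $Q$. Delete them and $Q$, and apply Lemma~\ref{lem-cover} with $L=\emptyset$. The uncovered set $U$ avoids $X$, has size at most $r+o(r)$, and satisfies $|U|\equiv-|Q|\pmod r$. Hence $|Q\cup U|=r$. The adjacency graph between $Q\cup U$ and the $r$ blocks has minimum degree at least $r/2$, so it has a perfect matching.
\end{proof}

Write $c=n-rs$, $g(v)=1-\rho(v)$ and $\tau=T/\binom{n-1}{r-1}$. By \eqref{eq-comp},
\begin{equation}\label{eq-edge}
\text{every $r$-set $S$ with }\sum_{v\in S}g(v)\ge r\tau\text{ is an edge.}
\end{equation}
We have $\tau=\prod_{i=1}^{r-1}(1-\frac{s-1}{n-i})$. If $s=\Omega(r)$ and $0\le c<3r$, it follows that
\begin{equation}\label{eq-tau}
\tau=1/e+o(1),\qquad r\tau\le r(1-1/r)^{r-1}e^{4/s}\le c_r+1+O(r/s).
\end{equation}

\begin{lemma}\label{lem-extremal}
Let $c_r\le c<3r$, and let $\cH$ satisfy \eqref{eq-ore}. If $\cH\triangle\cS(A^*)$ has density $o(1)$ for some $m$-set $A^*$, then $\nu(\cH)\ge s$.
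\end{lemma}
\begin{proof}
By Lemma~\ref{lem-spec}~(i), there is a set $X$ of $o(s)$ vertices such that every other vertex has a link of density $o(1)$ in $\cH\triangle\cS(A^*)$. In particular, $g(v)=o(1)$ on $A^*\setminus X$, and $g(v)=1/e+o(1)$ outside $A^*\cup X$.

Put $\eta=1/400$ and $A=\{v\mid\rho_{V\setminus A^*}(v)\ge\eta\}$. Then $A\triangle A^*\subseteq X$. If $|A|>s$, remove $|A|-s$ vertices of $A^*\setminus X$ from $A$. Let $B=V\setminus A$ and $t=s-|A|$, so that $0\le t=o(s)$. We have $\rho_B(a)\ge\eta-o(1)$ for $a\in A$, and $\rho_B(a)=1-o(1)$ for $a\in A\setminus X$. Every $v\in B$ has $\rho_B(v)\le\eta+o(1)$, except for the vertices just removed from $A$. Also $\beta=\rho(\cH[B])=o(1)$.

Call $v\in B$ \emph{bad} if the average of $1-\rho_B(a,v)$ over $a\in A$ exceeds $6\eta$. Among the $r$-sets containing $v$, those with no vertex in $A$ and those with exactly one each form a proportion $1/e+o(1)$. So the vertices removed from $A$ are not bad, and each bad vertex has
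\[
g(v)\ge(1-\eta)/e+6\eta/e-o(1)\ge1/e+\eta .
\]
In particular, all bad vertices lie in $X$. As tests on $B$, take the links of all $a\in A$ and of all pairs $\{a,v\}$ with $a\in A$ and $v\in B$.

\begin{claim}\label{clm-sparse}
$\cH[B]$ has a matching of size $t$ whose vertex set is harmless.
\end{claim}
\noindent\textbf{Proof of Claim~\ref{clm-sparse}.}
There is nothing to prove if $t=0$. Suppose that $t=1$, and let $x$ be the number of nonedges with exactly one vertex in $A$. Apply Lemma~\ref{lem-ore} to the nonedges with at most one vertex in $A$. It gives $m-2x/T<m+r(|\cH[B]|-x)/T$, so $|\cH[B]|>x/2$. Thus $\beta>0$, and the complement of every test has density $O(s^2\beta)$. If $\beta\ge s^{-3}$, use Lemma~\ref{lem-harmless}~(i). If $\beta<s^{-3}$, every edge of $\cH[B]$ is harmless, because deleting $r$ vertices multiplies the density of a complement by at most $e^{O(r/s)}=O(1)$.

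Now let $t\ge2$. Lemma~\ref{lem-ore} with $\cG'=\cG[B]$ gives $(1-\beta)\binom{n-s+t-1}{r-1}<T$. Hence
\[
\beta>1-\Big(1-\frac{r-1}n\Big)^{t-1}\ge\frac t{3s}.
\]
Choose disjoint $r$-sets $P_1,\dots,P_t\subseteq B$ at random, and put $\cH_i=\cH[B]-(P_1\cup\dots\cup P_i)$. Call $\cH_i$ \emph{sparse} if its density is at most $\eta^2/2$ and all its vertex links have density at most $2\eta$. By Corollary~\ref{cor-conc}, all the $\cH_i$ are sparse with probability $1-e^{-\Omega(s)}$. Say that step $i$ \emph{succeeds} if $P_i\in\cH$ and $\rho(\cH_i)\ge\rho(\cH_{i-1})-1/(6s)$.

Suppose that the first $i-1$ steps succeed and $\cH_{i-1}$ is sparse. Then $\beta'=\rho(\cH_{i-1})\ge t/(6s)$. By Lemma~\ref{lem-spec}~(i) and (ii), the conditional variance of $\rho(\cH_i)$ is at most $5\eta\beta'/s^2$. By Chebyshev's inequality, step $i$ succeeds with probability at least $\beta'-180\eta\beta'\ge t/(12s)$. So all steps succeed with probability at least $(t/(12s))^t-e^{-\Omega(s)}=e^{-o(s)}$. Lemma~\ref{lem-harmless}~(i) now proves Claim~\ref{clm-sparse}.

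\medskip
Take the matching from Claim~\ref{clm-sparse}. By Lemma~\ref{lem-harmless}~(ii), we can extend it to cover each vertex of $A\cap X$ together with $r-1$ vertices of $B$, deleting a further harmless set. Next, while at least $\lceil r/10\rceil$ bad vertices are uncovered, form an $r$-set from $\lceil r/10\rceil$ of them, one uncovered vertex of $A$, and uncovered vertices outside $A^*\cup X$. Its $g$-sum is at least $r/e+\eta r/10-o(r)$, so it is an edge by \eqref{eq-edge}. Add it to the matching. These last edges use $o(s)$ vertices in total.

Let $A'$ be the uncovered part of $A$, and put $s'=|A'|\sim s$. The matching has $s-s'$ edges. Let $B'$ be the set of uncovered vertices of $B$ that are not bad. Then
\[
|B'|\ge(r-1)s'+c-r/10\ge(r-1)s'+r/4 .
\]
We have $\rho_{B'}(a)=1-o(1)$ for $a\in A'$. For each $v\in B'$, the average of $1-\rho_{B'}(a,v)$ over $A'$ is at most $7\eta$. Let $\cJ$ be the $(r-1)$-graph of subsets of $B'$ that are adjacent to at least half of $A'$. By Markov's inequality, $\rho(\cJ)=1-o(1)$, and all vertex links of $\cJ$ have density at least $1-14\eta$.

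Put $\ell=\lceil0.6s'\rceil$. For a suitable $j=o(s)$, a random matching of $\ell+j$ $(r-1)$-sets in $B'$ has at most $j$ members outside $\cJ$ with probability $1-o(1)$. By Theorem~\ref{thm-fk}, with probability $1-o(1)$ every $a\in A'$ is nonadjacent to at most $s'/10$ of its members. Call a matching of size $\ell$ in $\cJ$ \emph{good} if every $a\in A'$ is adjacent to at least $s'/2$ of its members. By symmetry, the vertex sets of good matchings have density at least $\frac12\binom{\ell+j}j^{-1}=e^{-o(s)}$. So some good matching is harmless for the vertex links of $\cJ$.

Apply Lemma~\ref{lem-cover} to the rest of $\cJ$, with uniformity $r-1$ and $L=\emptyset$. It leaves at most $r+o(r)$ vertices of $B'$ uncovered. Hence the good matching extends to a matching of size $s'$ in $\cJ$. The adjacency graph between this matching and $A'$ has minimum degree at least $s'/2$. A perfect matching in it gives the remaining $s'$ edges.
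\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm-unif}}]
Suppose that the theorem fails for some $0<\varepsilon\le1$. Then there is a sequence of counterexamples with $r\to\infty$ and $c\ge c_r$ in which
\begin{equation}\label{eq-alt}
c\ge(1+\varepsilon)r,\qquad\text{or}\qquad s\le2r/3,\qquad\text{or}\qquad s/r\to\infty .
\end{equation}
By Theorem~\ref{thm-known}, $s\ge3$. As in~\cite{GKLY,WX}, we may add a new vertex together with all $r$-sets containing it, and replace $s$ by $s+1$. This preserves $\cG$ and $T$, raises $\nu$ by at most one, and lowers $c$ by $r-1$. If $c\ge3r$, we repeat this until $2r\le c<3r$. Thus we may assume that $c<3r$. To reach a contradiction, it suffices to find a matching that misses fewer than $r+c$ vertices.

\medskip\noindent\textbf{Case 1.} $c\ge s/2$.

Apply Theorem~\ref{thm-ling} to $s$ copies of $\cH$. The complete candidate has density at most $e^{-rc/n}$. If $s$ is bounded, this is $o(1)$, while $\cS(A)$ has density $\Omega(1)$. If $s\to\infty$, it is at most $e^{-1/2}+o(1)$, while $\cS(A)$ has density $1-1/e+o(1)$. So $M=|\cS(A)|\ge mT$, and the complete candidate has size at most $(1-\Omega(1))M$.

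Put $f=M-|\cH|=|\cG|-(n-m)T/r$. By Lemma~\ref{lem-ore}, $f<mT/r\le M/r$. Theorem~\ref{thm-ling} therefore gives $f\ge0$ and an $m$-set $A$ with $|\cH\triangle\cS(A)|\le\Lambda f=o(M)$. Lemma~\ref{lem-ore} with this $A$ and $\cG'=\cG$ gives
\[
rf<2\sum_{a\in A}d_\cG(a)\le2m|\cS(A)\setminus\cH|\le2m\Lambda f .
\]
Hence $s>r/(2\Lambda)$, and Lemma~\ref{lem-extremal} gives a contradiction.

\medskip\noindent\textbf{Case 2.} $c<s/2$.

Here $s>2c_r>2r/3$ and $n\sim rs$. Suppose that no subsequence is nonextremal. Then $\rho(\cH)\le1-1/e+o(1)$, and at least $(1-o(1))s$ vertices have $g(v)=o(1)$. Let $A^*$ consist of $m$ vertices of largest degree. Then $\cS(A^*)\setminus\cH$ has density at most $\frac rn\sum_{a\in A^*}g(a)=o(1)$. Comparing densities, $\cH\triangle\cS(A^*)$ has density $o(1)$, which Lemma~\ref{lem-extremal} excludes. So we may assume that $\cH$ is nonextremal.

For a number $\zeta=o(1)$ with $\zeta\ge r^{-1/4}$, let $L=\{v\mid g(v)\ge\tau+\zeta\}$. By \eqref{eq-edge}, $\binom Lr\subseteq\cH$. The average of $g$ is less than $\tau$ by Lemma~\ref{lem-ore}. So $|L|\le n/(r\zeta^2)=o(n)$ by Lemma~\ref{lem-spec}~(i). Lemma~\ref{lem-cover} now gives a matching that misses at most $2r+o(r)$ vertices. This is a contradiction if $c\ge(1+\varepsilon)r$. By \eqref{eq-alt}, we may assume that $s/r\to\infty$. Choose
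\[
\zeta=\max\big\{r^{-1/4},\sqrt{r/s}\big\},\qquad\ell_0=\lceil10r/\zeta\rceil=o(s),\qquad\delta=(\ell_0/s)^{1/4},
\]
and put $Z=\{v\mid\rho(v)<\delta\}\subseteq L$.

\medskip\noindent\textbf{Case 2.1.} $|L|\ge\ell_0$.

Set aside $\ell_0$ vertices of $L$, and apply Lemma~\ref{lem-cover} to the rest of $\cH$. Let $U$ be the set of all uncovered vertices, including those set aside. Then $|U\setminus L|\le2r$ and $\lfloor|U|/r\rfloor\ge9/\zeta$. So $U$ contains $\lfloor|U|/r\rfloor$ disjoint $r$-sets, each with at most $\zeta r$ vertices outside $L$. Each has $g$-sum at least $(1-\zeta)(\tau+\zeta)r\ge r\tau$, and so is an edge. Fewer than $r$ vertices remain, a contradiction.

\medskip\noindent\textbf{Case 2.2.} $|L|<\ell_0$, and either $|Z|\ge r/2$, or some edge contains $Z$, or $|Z|\le c-\Omega(r)$.

If $|Z|\ge r/2$, split $Z$ into $\lceil|Z|/r\rceil$ parts with sizes between $r/2-1$ and $r$. Extend the parts to disjoint $r$-sets, which are edges by \eqref{eq-edge}. Thus, in all three situations, a possibly empty matching on $O(\ell_0)$ vertices misses at most $c-\Omega(r)$ vertices of $Z$. Delete the vertices of this matching and all of $L$. On the remaining set, the link of each vertex of $L\setminus Z$ has density at least $\delta/2\ge20\ell_0/s$. Use Lemma~\ref{lem-harmless}~(ii) to cover the uncovered vertices of $L\setminus Z$ harmlessly. Then apply Lemma~\ref{lem-cover} to what remains, with the empty set in place of $L$. In total, at most $c-\Omega(r)+r+o(r)<r+c$ vertices are missed, a contradiction.

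\medskip\noindent\textbf{Case 2.3.} $c-o(r)\le|Z|<r/2$, and no edge contains $Z$.

Extend $Z$ to an $r$-set $S$ by adding vertices with the largest values of $g$. Then $S$ is a nonedge, so
\[
\sum_{v\in S\setminus Z}g(v)<r\tau-(1-\delta)|Z|\le o(r).
\]
Hence $g(v)=o(1)$ for all $v\notin S$. Put $j=|Z|-c$. We claim that some matching with at most $r$ edges covers at least $j$ vertices of $Z$, and that deleting its vertices changes the densities of vertex links by $O((r/s)^{1/3})$. For $j\le0$, take the empty matching.

For $j=1$, any edge meeting $Z$ will do. If there were no such edge, every $v\notin Z$ would satisfy $g(v)\ge1-(1-|Z|/n)^{r-1}\ge r/(3s)$. Then $\sum_{v\in S}g(v)\ge c_r+1+r^2/(6s)>r\tau$ by \eqref{eq-tau}, although $S$ is a nonedge.

For $j\ge2$, \eqref{eq-edge} and \eqref{eq-tau} give $\sum_{z\in Z}\rho(z)>|Z|-r\tau\ge j-1-o(1)\ge j/3$. Each term is less than $\delta$, and $|Z|<r/2$. So the $j$ largest terms are at least $j/(2r)$. After the corresponding $j$ vertices are deleted, their links still have density at least $j/(2r)-O(j/s)\ge20j/s$. Lemma~\ref{lem-harmless}~(ii) proves the claim.

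Delete the vertices of this matching and all of $S$. Since $\delta\ge(r/s)^{1/4}$, the links of the vertices of $S\setminus Z$ still have density at least $\delta/2$. Cover those that are uncovered by Lemma~\ref{lem-harmless}~(ii). At most $c$ vertices of $Z$ are now uncovered. Discard exactly $c$ uncovered vertices, including these. The number of remaining vertices is divisible by $r$, and all their links have density $1-o(1)$. By Lemma~\ref{lem-perfect}, they can be perfectly matched. The resulting matching misses exactly $c$ vertices, which is the final contradiction.
\end{proof}

\section{Concluding remarks}\label{sec-remarks}

Minimum degree greater than $D_{s-1}(n)$ implies \eqref{eq-ore}. So Theorem~\ref{thm-conj} extends the minimum degree theorem of Huang and Zhao~\cite{HZ} from $n\ge3r^2s$ to $n>2rs$, for all $r\ge3$ and all $s$. Under this stronger hypothesis, the set $L$ in Case~2 of the last proof is empty. Lemma~\ref{lem-cover} then finishes that case at once. Thus, for large $r$, the minimum degree version holds for every $s$ and every $n\ge rs+c_r$.

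Wei and Xu~\cite{WX} asked whether $C_*(r)=c_r$ for every $r\ge3$. We have not settled this. By Theorem~\ref{thm-unif} and their theorem, for each $\varepsilon>0$ all but finitely many possible counterexamples satisfy
\[
2r/3<s<Kr\qquad\text{and}\qquad c_r\le n-rs<(1+\varepsilon)r .
\]
In this range the deletion of a single edge can change the density of a link by a constant. Our proof therefore cannot set aside vertices of low degree, as it does in Case~2.1. For large $r$, the question reduces to the following.

\begin{question}
Fix $K$. For large $r$ and $2r/3<s<Kr$, does \eqref{eq-ore} force a matching of size $s$ whenever $n\ge rs+c_r$?
\end{question}

\end{document}
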